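\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lie}{\mathfrak{l}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ab}{\mathrm{ab}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newtheorem*{D2}{D2 problem}
\newtheorem*{RG}{Relation gap problem}

\begin{document}

\title[The D2 problem and unitary representations]{Wall's D2 problem for finite groups and unitary representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wall's D2 problem and the relation gap problem have recently been answered in the negative, but both remain open for finite groups. We show that, for every finite group and every $N$, both have a positive answer up to a perfect kernel which has no non-trivial unitary representation of degree $N$. In particular, if $G=F/R$ is finite and $N \ge |G|$, then the least number of word equations which define $\Hom(G,U(N))$ is exactly the number of generators of the relation module.
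\end{abstract}

\maketitle

\section*{Introduction}

A finite connected $3$-complex $X$ is called a \textit{D2 complex} if $H_3(\widetilde X)=0$ and $H^3(X;M)=0$ for every $\Z[\pi_1(X)]$ module $M$. If $G=F/R$ is a finitely presented group, where $F$ is free of finite rank, then its \textit{relation module} is the $\Z G$ module $R^{\ab}=R/[R,R]$. This paper concerns the following problems of Wall \cite{Wa65} and Gruenberg \cite{Gr76}.

\begin{D2}
Is every D2 complex homotopy equivalent to a finite $2$-complex?
\end{D2}

\begin{RG}
If $R^{\ab}$ is generated by $k$ elements, is $R$ the normal closure of $k$ elements?
\end{RG}

A counterexample to the first was announced by OpenAI \cite{Op26}, and another was found by Ivanov \cite{Iv26}. The second was settled by Bartholdi, Bridson, Mikhailov and Nicholson \cite{BBMN26}. The groups in all of these examples are infinite.

For finite groups, the usual approach has two steps. The D2 complexes are first classified by means of cancellation theorems for $\Z G$ modules \cite{Jo03,Ni18,Ni19}, and one then looks for a presentation which realises each of them. The second step has been carried out only for special families, and it is already difficult for the quaternion groups at which stably free cancellation fails \cite{MP21,HN25}.

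The difficulty is as follows. Any module generators of $R^{\ab}$ can be lifted to $R$, but the lifts present an extension of $G$ by a perfect group $P$ which need not be trivial. To solve either problem, one must show that $P=1$ for some choice or that $P \ne 1$ for all choices. The classical way to prove that such a group is non-trivial, when the relators are not known, is to produce a representation in a compact Lie group. This goes back to Gerstenhaber and Rothaus \cite{GR62}. It was used by Rothaus \cite{Ro77} to show that certain Whitehead torsions over finite groups cannot be realised in dimension two, and by Howie \cite{Ho02} to prove the Scott--Wiegold conjecture.

Our main result is that, if there are at least as many relators as generators, then all unwanted unitary representations of a given degree can be removed.

\begin{thmx} \label{thm:A}
Let $F$ be free of rank $d$, let $G=F/R$ be finitely presented and suppose that $r_1,\dots,r_k \in R$ generate the module $R^{\ab}$, where $k \ge d$. Then, for every $N \ge 1$, there exist $c_1,\dots,c_k \in [R,R]$ such that every homomorphism
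\[ \langle x_1,\dots,x_d \mid r_1c_1,\dots,r_kc_k \rangle \to U(N) \]
factors through $G$.
\end{thmx}

The inequality $k \ge d$ is automatic when $G$ is finite. For the topological form of the theorem, we say that a map $f: Y \to X$ of connected complexes is a \textit{plus construction} if it is surjective on $\pi_1$ and is an isomorphism on homology with coefficients in $\Z[\pi_1(X)]$. Its \textit{kernel} is the perfect group $P=\ker(\pi_1(f))$, and $f$ is a homotopy equivalence if and only if $P=1$.

\begin{thmx} \label{thm:B}
Let $X$ be a D2 complex and let $N \ge 1$.
\begin{enumerate}[\normalfont(i)]
\item If $\pi_1(X)$ is finite, then there is a finite $2$-complex $Y$ and a plus construction $Y \to X$ whose kernel has no non-trivial homomorphism to $U(N)$.
\item If $\pi_1(X)$ is arbitrary and $\chi(X) \ge 1$, then there is a finite $2$-complex $Y$ and a plus construction $Y \to X$ which induces a bijection
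\[ \Hom(\pi_1(X),U(N)) \to \Hom(\pi_1(Y),U(N)). \]
\end{enumerate}
\end{thmx}

No Eichler condition or cancellation hypothesis is needed, so part (i) includes all the exotic D2 complexes which come from non-free stably free modules. The examples in \cite{BBMN26} and the main example in \cite{Iv26} have $\chi=0$, which is just outside the range of part (ii).

We also obtain an exact solution to the unitary version of the relation gap problem for finite groups. Let $d_G(R^{\ab})$ denote the least number of generators of the relation module, and regard $\Hom(G,U(N))$ as a subset of $\Hom(F,U(N))=U(N)^d$.

\begin{thmx} \label{thm:C}
Let $G=F/R$ be finite and let $N \ge |G|$. Then the least number of equations $w=1$, with $w \in F$, whose set of solutions in $U(N)^d$ is $\Hom(G,U(N))$ is equal to $d_G(R^{\ab})$.
\end{thmx}

These results do not settle either problem for finite groups, since our relators depend on $N$ and we do not show that $P=1$. They do show that a finite counterexample cannot be established by finding additional representations in any fixed compact Lie group, even one which is chosen to suit $G$.

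The closest earlier results concern finite quotients. The number of relators of $G$ as a profinite group is governed by $R^{\ab}$ \cite{Gr76,Lu01}, and finite quotients give no obstruction to the Andrews--Curtis conjecture \cite{BLM05}. The condition $\chi \ge 1$ also appears in work of Bobtcheva and Quinn \cite{BQ05} on quantum invariants of $2$-complexes. For a finite target there are only finitely many homomorphisms to exclude. For $U(N)$ they come in families, and a change of relators which destroys one solution can create others. A dimension count suggests that a generic perturbation has no unwanted solutions, but words do not vary continuously. In Section \ref{section:small} we use Thom's almost laws \cite{Th13} to construct enough perturbations for Sard's theorem to apply. In Section \ref{section:A} we make infinitely many such perturbations and show that finitely many of them suffice. Theorems \ref{thm:B} and \ref{thm:C} are deduced in Section \ref{section:BC}.

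\section{Preliminaries} \label{section:prelim}

We write $[g,h]=ghg^{-1}h^{-1}$. For a unitary matrix $g$, let $\ell(g)$ be the operator norm of $g-1$. This is at most $2$, is invariant under conjugation and inversion, and satisfies
\begin{equation} \label{eq:length}
\ell(gh) \le \ell(g)+\ell(h), \qquad \ell([g,h]) \le 2\,\ell(g)\,\ell(h).
\end{equation}
The second inequality holds since $gh-hg=(g-1)(h-1)-(h-1)(g-1)$. We will need the following result from \cite{Th13}.

\begin{thm}[Thom] \label{thm:thom}
For every $n \ge 1$ and $\eta>0$, there is a non-trivial word $w$ in the free group of rank two such that $\ell(w(g,h))<\eta$ for all $g,h \in U(n)$.
\end{thm}

We say that a non-trivial compact group $L$ is \textit{adjoint} if it is either a finite product of non-abelian finite simple groups, or a connected semisimple Lie group with trivial centre. In both cases $\Aut(L)$ is a compact Lie group, and we identify $L$ with the open normal subgroup of inner automorphisms.

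We define $\ell$ on $\Aut(L)$ using a faithful orthogonal representation. If $L$ is finite, this is the permutation representation on $\R[L]$. If $L$ is connected, it is the action on the Lie algebra $\lie$, equipped with the negative of the Killing form. In the connected case, $L$ fixes no non-zero vector in $\lie$, and every closed normal subgroup of $L$ is a product of simple factors. If $y \in L$ is close to $1$, we write $y^t=\exp(t \log y)$ for $t \in \R$.

\begin{lem} \label{lem:list}
For each $N$, there is a finite set $\cL$ of adjoint groups with the following property. If $H \le U(N)$ is a non-trivial closed subgroup in which $[H,H]$ is dense, then there is a continuous surjection $H \to L$, for some $L \in \cL$, whose kernel is preserved by all continuous automorphisms of $H$.
\end{lem}

\begin{proof}
If $H$ is connected, then it is semisimple and we take $L=H/Z(H)$. Since $\dim L \le N^2$, there are finitely many possibilities.

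Otherwise the component group $H/H^0$ is a non-trivial finite perfect group. Let $L$ be its quotient by the intersection of its maximal normal subgroups, which is a product of non-abelian simple groups. A compact Lie group has a finite subgroup which meets every component \cite[Chapter 6]{HM13}, so $L$ is a quotient of a finite subgroup of $U(N)$. By Jordan's theorem, $L$ has an abelian normal subgroup whose index is bounded in terms of $N$. This subgroup must be trivial, so $|L|$ is bounded.
\end{proof}

Now let $F$ be free of rank $d$ and let $R \unlhd F$. For an adjoint group $L$, define
\begin{align*}
\Omega_L &= \{ \sigma \in \Hom(F,\Aut(L)) : \sigma(R) \subseteq L \}, \\
\Omega_L^* &= \{ \sigma \in \Omega_L : \sigma(R) \text{ is dense in } L \}.
\end{align*}
The first is a union of components of $\Aut(L)^d$, and so is a closed manifold of dimension $d \dim L$.

\begin{lem} \label{lem:open}
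$\Omega_L^*$ is open in $\Omega_L$, and hence is a countable union of compact sets.
\end{lem}

\begin{proof}
We may assume that $L$ is connected. By \cite[Theorem 2.1]{BG03}, there is an open neighbourhood of $1 \in L$ in which any finite set whose logarithms generate $\lie$ generates a dense subgroup. If $\sigma \in \Omega_L^*$, we can choose elements of $R$ whose images lie in this neighbourhood and have logarithms forming a basis of $\lie$. This condition persists near $\sigma$.
\end{proof}

\section{Small words} \label{section:small}

In this section and the next, we fix $F$, $R$ and $N$ as in Theorem \ref{thm:A} and a set $\cL$ as in Lemma \ref{lem:list}. We may assume that $R \ne 1$. Since $G$ is finitely presented, $R$ is the normal closure of a finite set $s_1,\dots,s_m$. For $\rho: F \to U(N)$, let
\[ |\rho| = \max_i \ell(\rho(s_i)), \]
so that $\rho$ factors through $G$ if and only if $|\rho|=0$.

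For $u \in R$, let $\|u\|$ be the least $\eps \ge 0$ such that
\[ \ell(\rho(u)) \le \eps\, |\rho| \quad \text{and} \quad \ell(\sigma(u)) \le \eps \]
for all $\rho: F \to U(N)$, all $L \in \cL$ and all $\sigma \in \Omega_L$. This is finite since $u$ is a product of conjugates of the $s_i^{\pm 1}$. It is subadditive and is invariant under inversion and under conjugation by $F$. In particular,
\begin{equation} \label{eq:comm}
\|[u,f]\| \le 2\|u\| \quad \text{for all } u \in R,\ f \in F.
\end{equation}
The factor $|\rho|$ in the definition will prevent new solutions from appearing close to the representations of $G$.

For the rest of this section, let $L \in \cL$ be connected. We begin by showing that there are many small words.

\begin{lem} \label{lem:dense}
If $\sigma \in \Omega_L^*$ and $\eps>0$, then the elements $\sigma(b)$ with $b \in R$ and $\|b\|<\eps$ generate a dense subgroup of $L$.
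\end{lem}

\begin{proof}
The closure of this subgroup is normalised by $\sigma(R)$, and so is normal in $L$. It therefore suffices to show that it projects non-trivially to each simple factor $S$.

The image of $R$ in $S$ is dense, so it is not virtually solvable. By the Tits alternative \cite{Ti72}, there are $u,v \in R$ whose images in $S$ freely generate a free group. Choose $n \ge N$ which is at least the degree of the chosen representation of $\Aut(L')$ for every $L' \in \cL$, and let $w$ be given by Theorem \ref{thm:thom} for this $n$ and some $\eta>0$. A non-trivial word cannot commute with both free generators, so there is $z \in \{u,v\}$ for which $b=[w(u,v),z]$ has non-trivial image in $S$. By \eqref{eq:length} we have $\|b\| \le 2\eta\|z\|$, which is less than $\eps$ when $\eta$ is small.
\end{proof}

In the following, it is important that we bound the sum of the norms and not just each term.

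\begin{lem} \label{lem:noether}
For every $\eps>0$, there are $b_1,\dots,b_p \in R$ with $\sum_i \|b_i\|<\eps$ such that, for all $\sigma \in \Omega_L^*$, no non-zero vector in $\lie$ is fixed by all of $\sigma(b_1),\dots,\sigma(b_p)$.
\end{lem}

\begin{proof}
Given $b_1,\dots,b_p$, where $p \ge 0$, consider the real algebraic set
\[ V_p = \{ (\sigma,\xi) \in O(\lie)^d \times \lie : \sigma(b_i)\xi=\xi \text{ for } 1 \le i \le p \}. \]
Suppose that it contains a point with $\sigma \in \Omega_L^*$ and $\xi \ne 0$. By Lemma \ref{lem:dense}, there exists $b_{p+1} \in R$ with $\|b_{p+1}\|<2^{-p-1}\eps$ and $\sigma(b_{p+1})\xi \ne \xi$. Then $V_{p+1} \subsetneq V_p$. By the Hilbert basis theorem, this process stops after finitely many steps.
\end{proof}

We next show that real powers of small words can be approximated by words. A result of this kind for compact subsets of $U(n)^2$, also obtained by constructing square roots, appears in \cite[Section 6]{PAL26}. We give a proof of the version which we need.

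\begin{lem} \label{lem:roots}
Let $C \subseteq \Omega_L^*$ be compact, and let $W$ be the uniform closure of the group of maps $C \to L$ of the form $\sigma \mapsto \sigma(u)$ for $u \in R$. Then there exists $\eps_0>0$ such that, if $y \in W$ has $\ell(y) \le \eps_0$ on $C$, then $y^t \in W$ for all $t \in \R$.
\end{lem}

\begin{proof}
We first find an element of the group ring $\Z R$ which acts on $\lie$ almost as multiplication by $\frac12$. Take $b_1,\dots,b_p$ from Lemma \ref{lem:noether} with $\eps=1$, and let $\theta_i=b_i+b_i^{-1}-1 \in \Z R$. For $\sigma \in C$, the operator
\[ \sigma(\theta_i) = 1-(1-\sigma(b_i))^{\top}(1-\sigma(b_i)) \]
is symmetric with eigenvalues in $(0,1]$. It shortens every vector which is not fixed by $\sigma(b_i)$, and it fixes the others. Hence $\sigma(\theta_1 \cdots \theta_p)$ is invertible and shortens every non-zero vector. If $\mu=\theta_p \cdots \theta_1\theta_1 \cdots \theta_p$, then $\sigma(\mu)$ is symmetric and, as $\sigma$ ranges over $C$, its eigenvalues lie in a compact subset of $(0,1)$. The elements
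\[ \lambda_n = \tfrac12\left(1-(1-2\mu)^n\right) \]
lie in $\Z[\mu] \subseteq \Z R$, and $\sigma(\lambda_n) \to \frac12$ uniformly on $C$.

Fix a large $n$ and write $\lambda_n=\sum_i n_i g_i$ with $n_i \in \Z$ and $g_i \in R$. Define
\[ T_\sigma : L \to L, \qquad T_\sigma(e)=\prod_i \sigma(g_i)\,e^{n_i}\,\sigma(g_i)^{-1}. \]
Applying this pointwise gives a map $T: W \to W$. The derivatives at $1$ of $T_\sigma$ and of $e \mapsto T_\sigma(e)^{-2}e$ are $\sigma(\lambda_n)$ and $1-2\sigma(\lambda_n)$ respectively, and $\ell(\exp \xi)$ agrees to first order with the operator norm of $\ad \xi$. So, if $n$ is large enough, there exists $0<\eps_0 \le \frac1{16}$ such that, whenever $\sigma \in C$ and $\ell(e) \le \eps_0$, the logarithm of $e$ lies in $\lie$ and
\begin{equation} \label{eq:T}
\ell(T_\sigma(e)) \le \ell(e), \qquad \ell(T_\sigma(e)^{-2}e) \le \tfrac14\,\ell(e).
\end{equation}

Now let $y \in W$ have $\ell(y) \le \eps_0$. Define elements of $W$ by $z_0=1$ and
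\[ e_j=z_j^{-2}y, \qquad h_j=T(e_j), \qquad z_{j+1}=z_jh_j. \]
Then
\[ e_{j+1}=\left(h_j^{-1}[z_j^{-1},h_j^{-1}]h_j\right) h_j^{-2}e_j. \]
By \eqref{eq:length} and \eqref{eq:T}, we have $\ell(e_{j+1}) \le (2\ell(z_j)+\frac14)\ell(e_j)$ as long as $\ell(e_j) \le \eps_0$. It follows by induction that
\[ \ell(e_j) \le 2^{-j}\eps_0 \quad \text{and} \quad \ell(z_j) \le \sum_{i<j} 2^{-i}\eps_0 \le \tfrac18. \]
Hence $z_j$ converges uniformly to some $z \in W$ with $z^2=y$ and $\ell(z) \le \frac18$. This forces $z=y^{1/2}$, and so $\ell(z) \le \eps_0$. By repeating the argument, we get $y^t \in W$ for all dyadic rationals $t$, and the result follows since $W$ is closed.
\end{proof}

\section{Proof of Theorem A} \label{section:A}

We will say that a homomorphism from $F$ \textit{kills} a tuple in $R^k$ if it sends every entry to $1$. The following is the step at which the hypothesis $k \ge d$ is essential.

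\begin{prop} \label{prop:sard}
Let $L \in \cL$ be connected, let $C \subseteq \Omega_L^*$ be compact and let $(u_1,\dots,u_k) \in R^k$, where $k \ge d$. Then, for every $\eps>0$, there are $c_1,\dots,c_k \in [R,R]$ with $\|c_j\|<\eps$ such that no $\sigma \in C$ kills $(u_1c_1,\dots,u_kc_k)$.
\end{prop}

\begin{proof}
Let $\eps_0$ be given by Lemma \ref{lem:roots}. For $\sigma \in C$, the span of the vectors $\log \sigma(v)$ with $\|v\|<\eps_0$ is invariant under $\sigma(R)$, and so is an ideal in $\lie$. By Lemma \ref{lem:dense}, it is the whole of $\lie$. By compactness, there are $v_1,\dots,v_q \in R$ with $\|v_a\|<\eps_0$ such that the vectors $\log \sigma(v_a)$ span $\lie$ for every $\sigma \in C$. Choose $b_1,\dots,b_p$ as in Lemma \ref{lem:noether} with $\sum_i \|b_i\|<\eps/2$.

For $t=(t_{ija}) \in \R^{pkq}$, define a smooth map $\Phi_t: \Omega_L \to L^k$ by
\[ \Phi_t(\sigma)_j = \sigma(u_j) \prod_{i=1}^p \Big[ \sigma(b_i),\ \prod_{a=1}^q \sigma(v_a)^{t_{ija}} \Big]. \]
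At $t=0$, its derivative with respect to $t_{ija}$ is, after left translation, the vector
\[ (\sigma(b_i)-1)\log \sigma(v_a) \]
in the $j$th summand of $\lie^k$. The sum of the images of the operators $\sigma(b_i)-1$ is the orthogonal complement of the space of vectors fixed by every $\sigma(b_i)$. For $\sigma \in C$ this sum is $\lie$, so the derivatives above span $\lie^k$.

It follows that $(\sigma,t) \mapsto \Phi_t(\sigma)$ is a submersion on $U \times B$, for some open neighbourhoods $U$ of $C$ and $B$ of $0$. By the parametric form of Sard's theorem, we can fix $t \in B$ such that $1 \in L^k$ is a regular value of $\Phi_t|_U$.

We claim that $\Phi_t$ does not take the value $1$ on $C$. Suppose that $\Phi_t(\sigma)=1$ for some $\sigma \in C$. Since $\Phi_t$ commutes with conjugation by $L$, it is constant on the orbit of $\sigma$. This orbit has dimension $\dim L$ since $\sigma(R)$ is dense and $L$ has trivial centre. Hence the derivative of $\Phi_t$ at $\sigma$ has rank at most
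\[ (d-1)\dim L < k \dim L, \]
which contradicts the fact that $1$ is a regular value.

By Lemma \ref{lem:roots}, each map $\sigma \mapsto \prod_a \sigma(v_a)^{t_{ija}}$ can be uniformly approximated on $C$ by $\sigma \mapsto \sigma(f_{ij})$ for some $f_{ij} \in R$. Let
\[ c_j=\prod_{i=1}^p [b_i,f_{ij}] \in [R,R]. \]
Since $\Phi_t(C)$ is compact and does not contain $1$, no $\sigma \in C$ kills $(u_1c_1,\dots,u_kc_k)$ once the approximations are close enough. We have no control over $f_{ij}$ away from $C$, but \eqref{eq:comm} gives $\|c_j\| \le 2\sum_i\|b_i\|<\eps$ regardless.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We will construct tuples $r^{(0)},r^{(1)},\dots$ in $R^k$, all congruent to $(r_1,\dots,r_k)$ modulo $[R,R]$, and show that one of them has the required property.

First let $C_0$ be the union of the sets $\Omega_L^*$ for the finite groups $L \in \cL$. This is a finite set. Let $R_0$ be the subgroup of $R$ on which every $\sigma \in C_0$ is trivial. Then $R/R_0$ is a subdirect product of finitely many non-abelian simple groups, and so is a direct product of such groups. In particular, it is perfect. We can therefore multiply $r_1$ by an element of $[R,R]$ so that its image in every simple factor is non-trivial. Let $r^{(0)}$ be the resulting tuple. No $\sigma \in C_0$ kills $r^{(0)}$.

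Since $r^{(0)}$ generates $R^{\ab}$, each $s_i$ is a product of conjugates of the $(r_j^{(0)})^{\pm1}$ and of commutators $[u,v]$ with $u,v \in R$. By \eqref{eq:length}, we have $\ell(\rho([u,v])) \le 2\|u\|\|v\||\rho|^2$. Hence there is a constant $M \ge 1$ such that
\begin{equation} \label{eq:isolate}
|\rho| \le M \max_j \ell(\rho(r^{(0)}_j)) + M|\rho|^2 \quad \text{for all } \rho: F \to U(N).
\end{equation}

By Lemma \ref{lem:open}, there are compact sets $C_1,C_2,\dots$, each contained in $\Omega_L^*$ for some connected $L \in \cL$, which together cover all such $\Omega_L^*$. We allow these sets to be empty. Suppose that $r^{(0)},\dots,r^{(n-1)}$ have been chosen so that no $\sigma \in C_i$ kills $r^{(i)}$. By compactness, there are constants $\eta_i>0$ such that
\[ \max_j \ell(\sigma(r^{(i)}_j)) \ge \eta_i \quad \text{for all } \sigma \in C_i. \]
By Proposition \ref{prop:sard}, we can find $c_j^{(n)} \in [R,R]$ with
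\[ \|c_j^{(n)}\| < 2^{-n-1} \min\{M^{-1},\eta_0,\dots,\eta_{n-1}\} \]
such that no $\sigma \in C_n$ kills the tuple $r^{(n)}$ given by $r_j^{(n)}=r_j^{(n-1)}c_j^{(n)}$. This completes the construction. For all $n \ge i \ge 0$, it gives
\begin{align}
\big\|(r_j^{(i)})^{-1}r_j^{(n)}\big\| &\le 2^{-i-1}M^{-1}, \label{eq:cauchy} \\
\max_j \ell(\sigma(r^{(n)}_j)) &\ge \eta_i/2 \quad \text{for all } \sigma \in C_i. \label{eq:margin}
\end{align}

Suppose for a contradiction that, for every $n$, there exists $\rho_n: F \to U(N)$ which kills $r^{(n)}$ and does not factor through $G$. By \eqref{eq:cauchy}, we have
\begin{equation} \label{eq:almost}
\ell(\rho_n(r_j^{(i)})) \le 2^{-i-1}M^{-1}|\rho_n| \quad \text{for } n \ge i.
\end{equation}
Taking $i=0$ and substituting into \eqref{eq:isolate} gives $|\rho_n| \le \frac12|\rho_n|+M|\rho_n|^2$. Since $|\rho_n| \ne 0$, this implies that $|\rho_n| \ge 1/(2M)$. As $U(N)^d$ is compact, a subsequence of the $\rho_n$ converges to some $\rho$ with $|\rho| \ge 1/(2M)$. Passing to the limit in \eqref{eq:almost} gives $\ell(\rho(r_j^{(i)})) \le 2^{-i}$, and so
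\begin{equation} \label{eq:limit}
\rho(r_j^{(i)}) \to 1 \quad \text{as } i \to \infty.
\end{equation}

Let $H$ be the closure of $\rho(R)$, which is non-trivial, and let $H'$ be the closure of $[H,H]$. Both are normalised by $\rho(F)$. Since $r_j^{(i)} \in r_j[R,R]$, it follows from \eqref{eq:limit} that $\rho(r_j) \in H'$. The conjugates of the $r_j$ generate $R$ modulo $[R,R]$, so $H'=H$.

Let $\pi: H \to L$ be the quotient given by Lemma \ref{lem:list}. Conjugation by $\rho(F)$ preserves its kernel, and so defines $\sigma: F \to \Aut(L)$ with $\sigma|_R=\pi \circ \rho|_R$. Thus $\sigma \in \Omega_L^*$, and so $\sigma \in C_i$ for some $i \ge 0$. By \eqref{eq:limit} and the continuity of $\pi$, we have $\sigma(r_j^{(n)}) \to 1$ for every $j$. This contradicts \eqref{eq:margin}.

Hence, for some $n$, every $\rho: F \to U(N)$ which kills $r^{(n)}$ factors through $G$. We can now take $c_j=r_j^{-1}r_j^{(n)}$.
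\end{proof}

\section{D2 complexes and the relation gap} \label{section:BC}

We now deduce Theorems \ref{thm:B} and \ref{thm:C}. The link with D2 complexes is provided by the main result of \cite{Ma09}.

\begin{thm}[Mannan] \label{thm:mannan}
For every D2 complex $X$, there is a plus construction $Y \to X$ in which $Y$ is the $2$-complex of a finite presentation.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We begin with (ii). Let $G=\pi_1(X)$, and let $f: Y_0 \to X$ be a cellular plus construction, where $Y_0$ is the complex of $\langle x_1,\dots,x_d \mid r_1,\dots,r_k\rangle$. Let $R$ be the kernel of $F \to G$. Since $H_1(Y_0;\Z G)=H_1(\widetilde X)=0$, the $r_j$ generate $R^{\ab}$. Since $1-d+k=\chi(Y_0)=\chi(X) \ge 1$, we have $k \ge d$. Choose $c_1,\dots,c_k$ by Theorem \ref{thm:A}, and let $Y$ be the complex of $\langle x_1,\dots,x_d \mid r_1c_1,\dots,r_kc_k\rangle$.

It remains to find a plus construction $Y \to X$ which agrees with $f$ on the common $1$-skeleton. As $r_jc_j \in R$, there is some cellular extension $f': Y \to X$. With coefficients in $\Z G$, the boundary of a $2$-cell depends only on the class of its relator in $R^{\ab}$. We can therefore identify $C_*(Y;\Z G)$ with $C_*(Y_0;\Z G)$. The chain maps induced by $f$ and $f'$ agree in degrees $0$ and $1$, so their difference on each $2$-cell lies in
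\[ H_2(\widetilde X^{(2)}) \cong \pi_2(X^{(2)}). \]
By altering $f'$ on each $2$-cell by the corresponding element of $\pi_2(X^{(2)})$, we can make the two chain maps equal. Then $f'$ is a plus construction, which proves (ii).

Now suppose that $G$ is finite. Then $|G|\,\chi(X)=\chi(\widetilde X)=1+\operatorname{rank}\pi_2(X)>0$, so we can apply (ii) with $N|G|$ in place of $N$. The kernel $P$ has index $|G|$ in $\pi_1(Y)$. Any $\tau: P \to U(N)$ induces a unitary representation of $\pi_1(Y)$ of degree $N|G|$, whose restriction to $P$ contains $\tau$. This representation factors through $G$, so $\tau$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $k=d_G(R^{\ab})$ and choose $r_1,\dots,r_k$ which generate $R^{\ab}$. Their images generate the image of $R$ in $F^{\ab}=\Z^d$, which has finite index, and so $k \ge d$. By Theorem \ref{thm:A}, $k$ equations suffice.

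Conversely, suppose that $\Hom(G,U(N))$ is the set of solutions to $w_1=\dots=w_n=1$. Since $G$ has a faithful representation of degree $N$, each $w_j$ lies in $R$. If they did not generate $R^{\ab}$, there would be a non-trivial character $R \to U(1)$ which is trivial on all $F$-conjugates of the $w_j$. The induced representation of $F$ has degree $|G| \le N$, kills every $w_j$ and is non-trivial on $R$. Adding trivial summands gives a solution which is not in $\Hom(G,U(N))$. Hence the $w_j$ generate $R^{\ab}$, and so $n \ge k$.
\end{proof}

Theorem \ref{thm:B} (ii) also applies to Wall's question of whether a finite Poincar\'e $3$-complex has a cell structure with one $3$-cell. By \cite[Theorem 2.4]{Wa67}, such a complex is homotopy equivalent to $X \cup e^3$ for a D2 complex $X$, and $\chi(X)=1$. So, whatever the fundamental group, $X$ is the plus construction of a finite $2$-complex with the same unitary representations in any given degree.

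We conclude with the question which lies between Theorem \ref{thm:B} and the D2 problem for finite groups.

\begin{question}
If $X$ is a D2 complex with finite fundamental group, is there a plus construction $Y \to X$, with $Y$ a finite $2$-complex, whose kernel has no non-trivial finite quotients?
\end{question}

The kernel is finitely generated, and finitely generated linear groups are residually finite. This is therefore the same as asking whether one complex $Y$ can be used for all $N$ in Theorem \ref{thm:B} (i). Our argument cannot decide this, since the words in Theorem \ref{thm:thom} depend on the degree. A negative answer would give a counterexample to the D2 problem with finite fundamental group.

\end{document}
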